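# Pseudofinite ω-categorical groups: centres of finite burden, Fraïssé limits, and finite derived subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macpherson and Tent conjectured that every ω-categorical pseudofinite group is finite-by-abelian-by-finite. They showed that several generic nilpotent groups are not pseudofinite. We prove the conjecture whenever the FC-centre has finite burden, with no tameness assumption on the group itself. We also prove it for every ω-categorical Fraïssé limit of finite groups with finitely many named subgroups and elements. Finally, we determine all ω-categorical pseudofinite groups of class 2 and odd prime exponent with finite derived subgroup.

## 1. Introduction

A structure is *pseudofinite* if it is infinite and elementarily equivalent to an ultraproduct of finite structures. A group is *FAF* if it has a definable normal subgroup of finite index with finite derived subgroup. Macpherson and Tent [MT, Conjecture 1.1] conjectured that every ω-categorical pseudofinite group is FAF.

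### Previous results

For a group $G$ of class 2, put
$$I(g_1,\dots,g_k)=\{([g_1,x],\dots,[g_k,x]):x\in G\}\le (G')^k .$$
For groups of odd prime exponent $p$, the axiom $\sigma_k$ says that $I(\bar g)=Z(G)^k$ whenever $g_1,\dots,g_k$ are independent modulo $Z(G)$. By a counting argument from $\sigma_1\wedge\sigma_2$, [MT, Theorem 1.4] shows that the following groups are not pseudofinite:

1. the Saracino–Wood existentially closed group of class 2 and exponent $p$;
2. Baudisch's groups $D(n)$ for $n\geq2$, which satisfy every $\sigma_k$ and have $Z(G)=G'$ of order $p^n$.

The same paper treats Apps's comprehensive groups with non-cyclic centre, and the generic groups $\mathbf G_{c,p}$ of class $c$ for $4\le c<p$. The case $c=3$ is in Ellman-Aspnes [EA, Proposition 4.10].

The known general theorems assume that the whole group is tame. An ω-categorical group is FAF if it is supersimple (Evans–Wagner [EW]), of finite burden (Dobrowolski–Wagner [DW]), or finite-dimensional (Invitti [I]). These theorems do not apply to groups with TP$_2$, such as the group in (1).

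### New results

Throughout, "definable" allows parameters and quotients. The *breadth* of a definable group is the supremum of those $n$ for which it has a definable section that is a direct product of $n$ infinite definable groups. Breadth is at most burden, because the fibres of the $n$ projections form an inp-pattern. So any group of finite burden or finite SU-rank has finite breadth.

**Theorem A.** *Let $\beta:U\times V\to W$ be a bi-additive map of abelian groups, definable in an ω-categorical pseudofinite structure. Suppose that at least one of $U,V,W$ has finite breadth. Then there are definable subgroups $U_0\le U$ and $V_0\le V$ of finite index such that $\beta(U_0,V_0)$ generates a finite group.*

The corresponding theorem of [DW] does not need pseudofiniteness, but it requires all three groups to have finite burden. Pseudofiniteness cannot be dropped from Theorem A: for the commutator map of the Saracino–Wood group, $W$ has breadth 1.

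Write $\mathrm{FC}(G)$ for the subgroup of elements with finite conjugacy class.

**Theorem B.** *An ω-categorical pseudofinite group $G$ is FAF if either of the following holds.*

*(a) $G'\cap \mathrm{FC}(G)$ has finite breadth, for example finite burden.*

*(b) Every infinite definable abelian section of $G$ has an infinite definable subgroup of finite breadth. For example, this holds if $G$ has no infinite descending chain of definable subgroups with all indices infinite.*

**Theorem C.** *Let $G$ be a countable ω-categorical group that has quantifier elimination after naming finitely many elements and finitely many subgroups. If $G$ is pseudofinite, then $G$ is FAF.*

Theorem C has no restriction on the class, the exponent or the amalgamation used. It covers the group in (1) and all the groups $\mathbf G_{c,p}$. It also proves the conjecture for the $2^{\aleph_0}$ groups of exponent 4 with quantifier elimination from [SW], which [MT] leaves aside.

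The next theorem replaces (2) by a classification. We call $G$ a *central product over $W\le Z(G)$* of subgroups $E_i\ge W$ if distinct $E_i$ commute and $G/W=\bigoplus_i E_i/W$.

**Theorem D.** *Let $G$ be a countably infinite group of odd prime exponent and class at most 2, with $G'$ finite. Then $G$ is ω-categorical and pseudofinite if and only if it is a central product over $G'$ of finite groups of bounded order.*

In particular, there are only countably many such groups. We also answer the pseudofiniteness question about central powers in [MT, Question 2.15]. The answer is yes in odd prime exponent and no in general.

Finally, [MT, Remark 2.9] suggests looking for a counterexample in which $\sigma_2$ fails sparsely. We show that, in the presence of $\sigma_1$, some $\sigma_k$ would have to fail at every tuple.

**Theorem E.** *Let $G$ be an ω-categorical pseudofinite group of class 2 with $G'$ infinite. Suppose $I(g)=G'$ for all $g\notin Z(G)$. Then there is $k$ such that $I(\bar g)$ has infinite index in $(G')^k$ for every $\bar g\in G^k$.*

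We do not settle the full conjecture.

## 2. Preliminaries

Unless stated otherwise, we work in an ultraproduct $M$ of countably many finite structures, with ω-categorical theory. Then $M$ is $\aleph_1$-saturated, so its infinite definable sets are uncountable.

Definable sets are internal and have nonstandard cardinalities. An internal $\mathbb F_p$-space $X$ has a nonstandard dimension and an internal dual $X^*$. We write $a\lesssim b$ if $a\le Cb$ for some standard integer $C$. The words "finite" and "bounded" always have their standard meaning.

We name the finitely many parameters of the objects under discussion, and then all elements of $\operatorname{acl}^{eq}(\emptyset)$. The term *0-definable* refers to this expansion. Thus every element of a finite 0-definable set is 0-definable. There are still only finitely many types in each sort, since originally each sort carried only finitely many 0-definable equivalence relations.

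We use two standard facts.

**(F1)** The number of subsets of a given sort that are definable over a tuple $\bar a$ is finite, and is bounded in terms of the sort of $\bar a$. This has the following consequences.

- Finiteness, finite index and commensurability are definable conditions in definable families, with uniform bounds.
- The members of a definable family of subsets of a group generate their subgroups in boundedly many steps.
- The connected components of a definable graph have bounded diameter.

**(F2)** Strict chains in a definable preorder have bounded length. This is [MT, Lemma 2.1] together with compactness.

A 0-definable group $A$ has a smallest 0-definable subgroup $A^0$ of finite index. We call $A$ *connected* if $A=A^0$.

The *length* of $A$ is the supremum of the lengths of chains of definable subgroups with all indices infinite. Finite length implies finite breadth. An infinite definable group is *minimal* if each of its definable subgroups is finite or of finite index. The *class* of a subgroup means its commensurability class.

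**Lemma 2.1.** *Let $A$ be a 0-definable abelian group of finite breadth. For each $k$, the definable subgroups of $A^k$ fall into finitely many classes, and each class contains a 0-definable subgroup.*

*Proof.* **Step 1.** *If $A$ has finite length, then every definable family of subgroups meets only finitely many classes.*

We use quasi-homomorphisms, as in [EW] and [DW, §3]. A quasi-homomorphism $S\to S'$ is a definable subgroup of $S\times S'$ whose projection to $S$ has finite index and whose intersection with $0\times S'$ is finite. Commensurable ones are identified.

Nonzero quasi-homomorphisms between minimal groups are invertible. So the quasi-endomorphisms of a minimal group form a division ring. This ring is locally finite by (F1). By Wedderburn's theorem it is an algebraic extension of a finite field, and hence is countable. Therefore there are only countably many quasi-homomorphisms between any two minimal groups.

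Choose a maximal family $S_1,\dots,S_r$ of minimal subgroups of $A$ for which the sum map $\prod S_i\to A$ has finite kernel. Any minimal $S\le A$ has a subgroup of finite index inside $\sum S_i$. The preimage of $S$ in $\prod S_i$ is therefore minimal, and it projects with finite kernel onto a subgroup of finite index in some $S_i$. Its class is determined by $i$ and the resulting quasi-homomorphisms $S_i\to S_j$. Thus there are only countably many classes of minimal subgroups.

Every infinite definable subgroup contains a minimal one. Induction on length, applied to the quotients $A/S$, now shows that $A$ has only countably many classes of definable subgroups. The classes in a definable family form a definable set, which is therefore finite.

**Step 2.** *If every definable family meets only finitely many classes, then every class contains a 0-definable subgroup. In particular there are finitely many classes, and $A$ has finite length.*

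For this step we may work in the countable model. The class of a definable subgroup $H$ lies in a finite 0-definable set, so it is fixed by the automorphism group $\Gamma$. By (F1), the indices $|H:H\cap\gamma H|$ for $\gamma\in\Gamma$ are bounded. The theorem of Schlichting and Bergman–Lenstra [BL] says that such an $H$ is commensurable with a $\Gamma$-invariant subgroup. By ω-categoricity, that subgroup is 0-definable.

**Step 3.** *Finite breadth implies finite length.*

We use induction on the breadth $b$, for all definable abelian groups and naming parameters as needed. If $b=0$, the group is finite. Let $b>0$. By Step 2 it suffices to rule out a definable family that meets infinitely many classes.

Suppose that omitting any one term of $\bigcap_{i\le n}H_i$ changes its class. Then, modulo the full intersection, the groups $\bigcap_{j\ne i}H_j$ are infinite and their sum is direct. So there are at most $b$ terms.

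Consequently, the classes of finite intersections of members of our family form a definable poset. It is infinite and closed under meets. By (F2) it has bounded height, and so it has a least element. Hence some element, represented by a subgroup $B$, has infinitely many upper covers.

Passing to $A/B$, we obtain a definable family $(H_t)$ of infinite subgroups that meets infinitely many classes. Any two non-commensurable members have finite intersection.

Each member $H$ has breadth less than $b$. To see this, choose a member $H'$ with $F=H\cap H'$ finite. For any section $X/Y$ of $H$,
$$(X+H')/(Y+F)\cong (X+F)/(Y+F)\times H'/F .$$
The first factor is a quotient of $X/Y$ by a finite subgroup. If $X/Y$ were a product of $b$ infinite groups, a further finite quotient would give a product of $b+1$ infinite groups. By induction, every $H_t$ has finite length.

Next suppose that omitting any one term of a finite sum $S$ changes its class, and let $S_i$ be the sum with the $i$th term omitted. Then $S\to\prod_i S/S_i$ is onto, so again there are at most $b$ terms. By (F2), some finite sum $S$ of the $H_t$ has maximal class. It contains a subgroup of finite index of every $H_t$. Since $S$ has finite length, the family $(H_t\cap S)$ contradicts Step 1.

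Finally, $A^k$ has finite length whenever $A$ does, so Steps 1 and 2 apply to $A^k$. ∎

For a 0-definable bi-additive map $\beta:U\times V\to W$, put
$$U_f=\{u\in U:\beta(u,V)\text{ is finite}\}.$$
This is a 0-definable subgroup. The next lemma is a version of B. H. Neumann's argument on bounded conjugacy classes; compare [DW, §5].

**Lemma 2.2.** *The set $\beta(U_f,V^0)$ generates a finite group. Hence $U_f$ has finite index in $U$ if and only if $\beta(U^0,V^0)$ generates a finite group.*

*Proof.* There is $r$ with $|\beta(u,V)|\le r$ for all $u\in U_f$. So $\beta$ vanishes on a proportion at least $1/r$ of $U_f\times V$. This proportion is the average over $v$ of $1/|\beta(U_f,v)|$. It would be infinitesimal if the subgroup $\{v:\beta(U_f,v)\text{ is finite}\}$ had infinite index. That subgroup therefore contains $V^0$.

Choose $u_0\in U_f$ with $|\beta(u_0,V^0)|$ maximal, and a finite set $B\subseteq V^0$ with $\beta(u_0,B)=\beta(u_0,V^0)$. The subgroup $U_1=\{u\in U_f:\beta(u,B)=0\}$ has finite index in $U_f$.

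For $u\in U_1$ we have $\beta(u_0+u,V^0)\supseteq\beta(u_0,V^0)$, and maximality gives equality. Hence $\beta(U_1,V^0)\subseteq\beta(u_0,V^0)$. Each of the finitely many coset representatives of $U_1$ in $U_f$ also has finite image. This proves the first assertion, and the second follows. ∎

## 3. Two counting results

Call a 0-definable abelian group *irreducible* if it is infinite and has no proper nonzero 0-definable subgroup.

**Proposition 3.1.** *Let $V$ be an irreducible $\mathbb F_p$-space, and let $X$ be an internal $\mathbb F_p$-space with $\dim X\lesssim\dim V$. Let $\Lambda$ be an infinite 0-definable set indexing an internal family of linear maps $v\mapsto\lambda v$ from $V$ to $X$. Assume that:*

*(i) for every $k$, the relation $\lambda_1v_1+\dots+\lambda_kv_k=0$ is 0-definable;*

*(ii) there is $c\in\mathbb N$ such that, for every $v\neq0$, the map $\lambda\mapsto\lambda v$ is at most $c$-to-one.*

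*Then $\dim V\lesssim\log_p|\Lambda|$.*

*Proof.* We first prove the following.

**Claim.** *For each $k$ there are a finite tuple $\bar a$ from $\Lambda$, entries $\lambda_1,\dots,\lambda_k$ of $\bar a$, and a nonzero $\bar a$-definable subspace $H\le V$ such that the map*
$$H^k\to X,\qquad (v_1,\dots,v_k)\mapsto\sum_i\lambda_iv_i \tag{1}$$
*is injective.*

For $k=0$ take $H=V$. Suppose the data for $k$ are given. By (F1) there is $d$ such that
$$|\operatorname{dcl}(\bar a,\lambda,v)\cap V|\le d\qquad\text{for all }\lambda\in\Lambda,\ v\in V.$$
Choose a finite set $B\subseteq\Lambda$ with $|B|>c(d^2+1)^k$. Let $H'$ be minimal under inclusion among the nonzero $\bar aB$-definable subspaces of $H$.

The $\bar aB$-definable endomorphisms of $H'$ form a finite ring $E$. Their kernels and images are $\bar aB$-definable, so $E$ is a division ring. Hence $E$ is a field.

If $\lambda_1,\dots,\lambda_k,\lambda$ give an injection $(H')^{k+1}\to X$ for some $\lambda\in B$, we are done. Suppose they never do. Then for each $\lambda\in B$ the subspace
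$$\{v\in H':\lambda v\in\lambda_1H'+\dots+\lambda_kH'\}$$
is nonzero and $\bar aB$-definable, so it equals $H'$. By the injectivity of (1), there are unique $\alpha_1^\lambda,\dots,\alpha_k^\lambda\in E$ such that
$$\lambda v=\sum_i\lambda_i\,\alpha_i^\lambda(v)\qquad(v\in H').$$

The map (1) is injective on all of $H^k$, and $H$ is definable without $B$. Therefore $\alpha_i^\lambda(v)\in\operatorname{dcl}(\bar a,\lambda,v)$. Iterating gives $(\alpha_i^\lambda)^j(v)\in\operatorname{dcl}(\bar a,\lambda,v)$ for all $j$.

Distinct elements of $E$ differ at every nonzero $v\in H'$. So each $\alpha_i^\lambda$ is zero or has multiplicative order at most $d$. A field has at most $d^2+1$ such elements. Hence more than $c$ elements $\lambda\in B$ have the same tuple $(\alpha_i^\lambda)_i$. They agree on $H'$, which contradicts (ii). This proves the Claim.

Now let $Y$ be the union of the conjugates $H_{\bar a'}$ of $H$, where $\bar a'$ realises $\operatorname{tp}(\bar a)$. The set $Y$ is 0-definable. Injectivity of (1) is a first-order property of $\bar a$, so *every* conjugate has dimension at most $(\dim X)/k$. If $\bar a$ has length $r$, then
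$$\log_p|Y|\le \frac{\dim X}{k}+r\log_p|\Lambda| .$$

By irreducibility, $Y$ generates $V$. Since $V$ has only finitely many 0-definable subsets, there is $N$, independent of $k$, such that every element of $V$ is a sum of $N$ elements of $Y$. Write $\dim X\le C\dim V$. Then
$$\dim V\le \frac{NC}{k}\dim V+Nr\log_p|\Lambda| .$$
Taking $k\geq2NC$ gives the result. ∎

The second result uses the dual of $W$ without assuming that this dual is definable.

**Proposition 3.2.** *Let $\beta:U\times V\to W$ be a definable bilinear map of infinite $\mathbb F_p$-spaces. Suppose that $\beta(u,V)=\beta(U,v)=W$ for all nonzero $u$ and $v$. Then $\dim V\lesssim\dim W$.*

*Proof.* Each nonzero $\lambda\in W^*$ gives an injection $V\to U^*$, $v\mapsto\lambda\beta(\cdot,v)$, which we also denote by $\lambda$. By symmetry $\dim U=\dim V$, so these maps are bijections.

Let $R$ be the abstract ring of endomorphisms of $V$ generated by the maps $\mu^{-1}\lambda$, where $\lambda,\mu\neq0$. This generating set contains the identity and is closed under inverses.

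*Cyclic submodules are definable and small.* Let $k\le2$, and let $\bar v,\bar v'\in V^k$ be nonzero. Some generator sends $\bar v$ to $\bar v'$ if and only if the subspaces
$$\{(\beta(u,v_i),\beta(u,v_i')):u\in U\}\qquad(1\le i\le k)$$
fail to span $W^2$. Indeed, they fail to span exactly when some nonzero $(\lambda,-\mu)$ annihilates them all. In that case both $\lambda$ and $\mu$ are nonzero, because $\bar v$ and $\bar v'$ are.

This relation is therefore a definable graph of degree at most $|W|^2$. The module $R\bar v$ is the span of the component of $\bar v$. By (F1), the modules $R\bar v$ are uniformly definable, and there is $C\in\mathbb N$ with
$$\dim R\bar v\le C\dim W .$$

*Cyclic submodules of $V$ have composition length at most $C$.* Let $P\le V$ be a finitely generated submodule, so that $P$ is definable. Let $v\notin P$, and fix $\mu\neq0$. The internal linear map
$$W^*\to(Rv+P)/P,\qquad\lambda\mapsto\mu^{-1}\lambda v+P$$
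is injective, because $\mu^{-1}\lambda$ is a unit of $R$ when $\lambda\ne0$. So each proper inclusion of finitely generated submodules increases the dimension by at least $\dim W$. The bound follows.

*Simple sections have finite endomorphism rings.* A simple section $S$ of $V$ has the form $Rv/P$, where $P$ is generated by at most $C$ elements. Let $\alpha\in\operatorname{End}_R(S)$ be nonzero, and write $\alpha(v+P)=v'+P$.

The graph of $\alpha$ is the image of $R(v,v')$ in $S^2$. Hence the cosets $\alpha^j(v+P)$ are all definable over one tuple of $C+2$ elements of $V$. By (F1), $\alpha$ has bounded multiplicative order. Jacobson's commutativity theorem now shows that the division ring $\operatorname{End}_R(S)$ is a field. Its nonzero elements have bounded order, so it is finite.

*Conclusion.* Every simple section has dimension at least $\dim W$, so it is infinite-dimensional over its endomorphism ring. By the Jacobson density theorem, every finite direct sum of simple sections is therefore cyclic. To obtain a generator, choose its components in isomorphic summands to be independent over the endomorphism ring.

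It follows that every semisimple section of $V$ has composition length at most $C$. The socle series of $V$ has at most $C$ steps, since this holds in every cyclic submodule. So $V$ has composition length at most $C^2$. It is then a sum of at most $C^2$ cyclic submodules, and $\dim V\le C^3\dim W$. ∎

**Proof of Theorem E.** The hypotheses and the conclusion depend only on the theory of $G$, so we may take $G=M$. Choose $gZ(G)$ of prime order $p$. Then $G'=I(g)$ has exponent $p$, and hence so does $G/Z(G)$.

Proposition 3.2, applied to the commutator map, gives $\dim G/Z(G)\le C\dim G'$ for some standard $C$. Each $I(\bar g)$ is an image of $G/Z(G)$, so $k=C+1$ works. ∎

## 4. Proof of Theorem A

Suppose for a contradiction that $\beta(U^0,V^0)$ generates an infinite group.

### Reduction

We pass to 0-definable sections so that the following hold. Finite breadth is inherited by sections.

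- **(R1)** $U,V,W$ are infinite $\mathbb F_p$-spaces, and $\beta(U,V)$ generates $W$.
- **(R2)** Every proper 0-definable subgroup of $U$ or $V$ is finite. Every nonzero 0-definable subgroup of $W$ has finite index.
- **(R3)** For nonzero $u$ and $v$, the groups $\beta(u,V)$ and $\beta(U,v)$ are infinite.

Choose connected 0-definable subgroups $U_1\le U$ and $V_1\le V$, minimal under inclusion subject to $W_1=\langle\beta(U_1,V_1)\rangle$ being infinite. Let $W_2$ be maximal among the 0-definable subgroups of infinite index in $W_1$. Replace $W$ by $W_1/W_2$. Replace $U$ and $V$ by the quotients of $U_1$ and $V_1$ by the left and right radicals of the induced map.

The new groups $U$ and $V$ are connected and nonzero, hence infinite. The assertion about $W$ in (R2) holds by the choice of $W_2$. In particular, $W$ has no nonzero finite 0-definable subgroup.

Let $X\le U_1$ be the preimage of a proper 0-definable subgroup of $U$. By the choice of $U_1$, the group $\langle\beta(X^0,V_1)\rangle$ is finite, so it vanishes in $W$. Thus $X^0$ lies in the radical. The same argument applies to $V$, and (R2) follows.

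By Lemma 2.2, $U_f$ is a proper subgroup of $U$, so it is finite. Each $u\in U_f$ is then 0-definable. So the finite group $\beta(u,V)$ is zero, and $u=0$. By symmetry, (R3) holds.

Finally, $U$ has finite exponent, so $pU\ne U$ for some prime $p$. Then $pU$ is a finite image of the connected group $U$, so $pU=0$. Hence $pW=0$ and $pV=0$, which gives (R1).

### Case 1: $W$ has finite breadth

By Lemma 2.1 and (R2), $W$ is minimal. So the images in (R3) have finite index in $W$, and by (F1) these indices are bounded.

For $\bar v\in V^k$, put $J(\bar v)=\{(\beta(u,v_i))_i:u\in U\}\le W^k$. We claim that for every $k$, some $J(\bar v)$ has finite index in $W^k$.

This is trivial for $k=0$. Given such a tuple $\bar v$, consider the surjections $J(\bar v,v)\to J(\bar v)$ for $v\in V$. If one of them has infinite kernel, then that kernel has finite index in $W$, and we are done. Otherwise all the kernels are finite. By Lemma 2.1, there are $v\ne v'$ such that $J(\bar v,v)$ and $J(\bar v,v')$ are commensurable. Their sum then meets $0\times W$ in a finite group. But it contains $0\times\beta(U,v-v')$, contrary to (R3).

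The claim and its symmetric version give
$$\dim U\not\lesssim\dim W,\qquad \dim V\not\lesssim\dim W. \tag{2}$$

If some $u\ne0$ were 0-definable, the kernel of $\beta(u,\cdot)$ would be finite by (R2), contrary to (2). So $U$ is irreducible, and likewise $V$. By symmetry, assume $\dim U\le\dim V$.

Let $\Lambda$ be the set of linear maps $W\to\mathbb F_p$ that vanish on some $\beta(u,V)$ with $u\ne0$, or on some $\beta(U,v)$ with $v\neq0$. These subgroups have bounded index, so the maps in $\Lambda$ are uniformly definable. Thus $\Lambda$ is a 0-definable set with 0-definable evaluation, and $|\Lambda|\le|W|$.

*Suppose $\Lambda$ is infinite.* Apply Proposition 3.1 with $X=U^*$ and $\lambda v=\lambda\beta(\cdot,v)$. Condition (i) is clear. Condition (ii) holds because $\beta(U,v)$ has bounded index for $v\neq0$. We obtain $\dim V\lesssim\dim W$, contrary to (2).

*Suppose $\Lambda$ is finite.* Then there are only finitely many subgroups $\beta(U,v)$, so each is 0-definable. For $v\ne0$, the subgroup
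$$\{v'\in V:\beta(U,v')\subseteq\beta(U,v)\}$$
is nonzero and 0-definable, so it equals $V$. Hence $\beta(U,v)=W$. Similarly $\beta(u,V)=W$ for $u\ne0$. Now Proposition 3.2 contradicts (2).

### Case 2: $U$ has finite breadth

The case where $V$ has finite breadth is symmetric.

By Lemma 2.1 and (R2), $U$ is minimal. By (R3), the maps $\beta(\cdot,v)$ with $v\ne0$ have finite kernels, and by (F1) these kernels have bounded size.

We claim that for every $k$ there is $\bar v\in V^k$ such that the map $U^k\to W$, $\bar u\mapsto\sum_i\beta(u_i,v_i)$, has finite kernel.

Again this is trivial for $k=0$. Given such a tuple $\bar v$, let $\Gamma_v\le U^{k+1}$ be the kernel corresponding to $(\bar v,v)$. Suppose every $\Gamma_v$ is infinite. By Lemma 2.1, there are $v\ne v'$ with $\Gamma_v\cap\Gamma_{v'}$ infinite. The projection of this intersection to the last coordinate has finite kernel, so its image is infinite. That image is killed by $\beta(\cdot,v-v')$, a contradiction.

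Thus $\dim W\not\lesssim\dim U$. On the other hand, $\beta(U,V)$ generates $W$ in boundedly many steps, so $\dim W\lesssim\dim U+\dim V$. Therefore
$$\dim W\lesssim\dim V,\qquad\dim V\not\lesssim\dim U. \tag{3}$$

If some $v\neq0$ were 0-definable, then $\beta(U,v)$ would have finite index in $W$ by (R2). This would give $\dim W\lesssim\dim U$. So $V$ is irreducible.

Apply Proposition 3.1 with $\Lambda=U$, $X=W$ and $uv=\beta(u,v)$. It gives $\dim V\lesssim\dim U$, contrary to (3). ∎

**Corollary 4.1.** *For any definable bi-additive map $\beta:U\times V\to W$ in $M$, the group $U/U_f$ has no infinite definable subgroup of finite breadth.*

*Proof.* Let $S\le U/U_f$ have finite breadth, and let $F=\langle\beta(U_f,V^0)\rangle$. By Lemma 2.2, $F$ is finite. Under the induced map $S\times V^0\to W/F$, every nonzero element of $S$ has infinite image. By Theorem A, $S$ is finite. ∎

## 5. Proofs of Theorems B and C

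**Proposition 5.1.** *Let $G$ be an ω-categorical pseudofinite group that is not FAF. Then:*

*(a) $G$ has a 0-definable abelian normal subgroup $K\le G'$ of infinite breadth such that $[K,G^0]$ is finite;*

*(b) $G^0$ has an infinite definable abelian quotient all of whose infinite definable subgroups have infinite breadth.*

Since $K\le\mathrm{FC}(G)$, this proposition implies Theorem B.

*Proof.* We may take $G=M$. By [MT, Corollary 2.2], which rests on [Mac], $G$ has a 0-definable nilpotent subgroup of finite index. So the normal subgroup $G^0$ is nilpotent.

Let $(\gamma_i)$ be the lower central series of $G^0$. Its terms are 0-definable. Since $G$ is not FAF, there is a largest $c\geq2$ for which $\gamma_c$ is infinite. Consider the commutator map $\beta:U\times V\to W$, where
$$U=\gamma_1/\gamma_2,\qquad V=\gamma_{c-1}/\gamma_c,\qquad W=\gamma_c/\gamma_{c+1}.$$
Its values generate the infinite group $W$.

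We claim that $U/U_f$ is infinite. Otherwise $U_f=U$ by connectedness, and $\beta(U,V^0)$ generates a finite group. Modulo $V^0$, the group $V$ is generated by finitely many left-normed commutators $[g_1,\dots,g_{c-1}]$ with $g_j\in U$. The Jacobi identity in the associated graded Lie ring gives
$$\beta(U,[g_1,\dots,g_{c-1}])\subseteq\sum_j\beta(g_j,V).$$
The right side is finite. So $W$ is finite, a contradiction.

Part (b) now follows from Corollary 4.1.

For (a), put $K=\gamma_c$. By Theorem A, $W$ has infinite breadth, and so does $K$. The group $[K,G^0]=\gamma_{c+1}$ is finite. Its centraliser in $G^0$ is 0-definable and of finite index, so $\gamma_{c+2}=1$. Hence $[K,K]\le\gamma_{2c}=1$. ∎

**Proof of Theorem C.** Suppose $G$ is not FAF, and take $K$ as in Proposition 5.1(a). Working in the countable group $G$, we show that $K$ has finite length, which is a contradiction.

Since $G$ is locally finite, it has a finite subgroup $Q$ with $G=G^0Q$. Conjugation by the elements of $Q$ generates a finite subring $E$ of $\operatorname{End}(K)$.

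For $x\in K$, every group word in $x$ with parameters from $G$ can be written as $\theta(x)b$. Here $b\in G$, and $\theta\in\operatorname{End}(K)$ is an integer combination of conjugations. As $[K,G^0]$ is finite, $\theta$ agrees with some $\theta_0\in E$ on a subgroup of finite index.

An atomic formula therefore says $\theta(x)b\in P$, where $P$ is trivial or a named subgroup. In $K$ it defines either the empty set or a coset of $\theta^{-1}(P\cap K)$. This subgroup is commensurable with one of the finitely many groups $\theta_0^{-1}(P\cap K)$. Let $\mathcal L$ be the finite set of classes of intersections of these groups, including the class of $K$.

Let $H\le K$ be a definable subgroup, and write $K$ additively. By quantifier elimination, $H$ is a finite union of nonempty sets
$$X=C\setminus(C_1\cup\dots\cup C_m),$$
where $C$ is a coset of a subgroup $L$ whose class lies in $\mathcal L$, and each $C_i$ is a coset of a subgroup of $L$. After splitting $C$ into cosets of a suitable subgroup of finite index, we may assume that each $C_i$ is a coset of a subgroup of infinite index in $L$.

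B. H. Neumann's lemma says that no group is a finite union of cosets of subgroups of infinite index. Hence $X\cap(X+l)\neq\emptyset$ for every $l\in L$, and so $L\le H$. By the same lemma, one of the groups $L$ has finite index in $H$. Thus the class of $H$ lies in $\mathcal L$, and $K$ has finite length. ∎

## 6. Proof of Theorem D

Let $p$ be odd, and let $W$ be a finite $\mathbb F_p$-space. An *alternating space* is an $\mathbb F_p$-space $V$ with an alternating bilinear map $\beta:V\times V\to W$. It determines a group on $V\times W$ by
$$(v,w)(v',w')=\bigl(v+v',\;w+w'+\tfrac12\beta(v,v')\bigr).$$
By the Baer correspondence, every group of exponent $p$ with $G'\le W\le Z(G)$ arises in this way, with $V=G/W$. Central decompositions over $W$ correspond to orthogonal direct decompositions of $V$.

Fix finite alternating spaces $B_1,\dots,B_t$. For $\bar n\in(\mathbb N\cup\{\omega\})^t$, let $G(\bar n)$ be the group determined by the orthogonal sum of $n_j$ copies of each $B_j$.

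**Lemma 6.1.** *Each $G(\bar n)$ is finite or ω-categorical. An ultraproduct of finite groups $G(\bar n^{i})$ is elementarily equivalent to $G(\bar n)$, where $\bar n$ is the coordinatewise ultralimit in $\mathbb N\cup\{\omega\}$.*

*Proof.* Let $O_n$ be the $\mathbb F_p$-space with a symmetric bilinear form and an orthonormal basis of size $n$. The orthogonal sum of $n$ copies of $B_j$ is $B_j\otimes O_n$, with
$$\beta(b\otimes x,b'\otimes x')=(x\cdot x')\,\beta(b,b').$$
So $G(\bar n)$ is interpretable in $(O_{n_1},\dots,O_{n_t})$, together with a sort for $W$, uniformly in $\bar n$.

Every countably infinite nondegenerate symmetric space over $\mathbb F_p$ is isometric to $O_\omega$. Indeed, it is the union of a chain of finite nondegenerate subspaces of square discriminant, and orthonormal bases extend along this chain. So the theory of infinite nondegenerate symmetric spaces is complete and ω-categorical. Both assertions follow. ∎

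There are only finitely many alternating spaces of each finite order, up to isometry. So Lemma 6.1 proves the "if" direction of Theorem D.

For the converse, let $G$ be ω-categorical and elementarily equivalent to an ultraproduct of finite groups $G_i$. We may assume that each $G_i$ has exponent $p$ and class at most 2, and that $|G_i'|=|G'|$. Identify each $G_i'$ with $W=G'$, and name its elements. Let $N_i=G_i/Z(G_i)$, a nondegenerate alternating space. We show that the orthogonally indecomposable summands of the $N_i$ have bounded order.

**Step 1: a module with bounded indecomposable summands.** Let $\lambda_1,\dots,\lambda_s$ be a basis of $W^*$. Equip $M_i=N_i\oplus N_i^*$ with its two projections and the $s$ maps
$$N_i\to N_i^*,\qquad v\mapsto\lambda_j\beta(v,\cdot).$$
This makes $M_i$ a module over a fixed finite algebra $R$, the path algebra of the $s$-Kronecker quiver.

By nondegeneracy, the images of these maps span $N_i^*$. So $N_i^*$ is a uniformly definable quotient of $N_i^s$, and $M_i$ is uniformly interpretable in $G_i$. The ultraproduct of the $M_i$ is therefore finite or has ω-categorical theory.

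Baur [B] proved that a countable ω-categorical module is a direct sum of copies of finitely many finite modules. Such a module has only finitely many orbits on elements. So there is $d$ such that the finite or countable model satisfies:

$(*)$ every element lies in a direct summand of order at most $d$.

Property $(*)$ is first-order. There are only finitely many $R$-modules $C$ of order at most $d$. An embedding of such a $C$ in a module $L$ splits if and only if the restriction map $\operatorname{Hom}_R(L,C)\to\operatorname{Hom}_R(C,C)$ is onto. By duality over $\mathbb F_p$, this happens if and only if
$$C^*\otimes_RC\to C^*\otimes_RL$$
is injective. A finite presentation of $C^*$ expresses this injectivity by a formula. Hence almost all $M_i$ satisfy $(*)$, and we discard the others.

Let $B$ be an indecomposable summand of $M_i$. Choose a nonzero $x\in B$, and a summand $C\ni x$ of order at most $d$. The composite $B\to C\to B$ of the two projections fixes $x$, so it is not nilpotent. By Fitting's lemma it is invertible. Hence $|B|\le d$.

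**Step 2: orthogonal summands.** We use the standard adjoint-algebra method; compare [QSS].

Let $P\neq0$ be an orthogonally indecomposable orthogonal summand of $N_i$. Then $P\oplus P^*$ is a module summand of $M_i$. Its endomorphism ring is the ring $A$ of those linear maps $f:P\to P$ that have an adjoint $f^\dagger$, meaning that
$$\beta(fx,y)=\beta(x,f^\dagger y)\qquad(x,y\in P).$$
Here $f$ acts on $P^*$ by the transpose of $f^\dagger$. The map $\dagger$ is an anti-automorphism of $A$ whose square is the identity.

Let $e\in A$ be a primitive idempotent. Then $e^\dagger$ is also primitive, and Step 1 gives $|eP|\le d$ and $|e^\dagger P|\le d$. Put $a=e+e^\dagger$.

Modulo its Jacobson radical, $A$ is a product of matrix algebras over finite fields. Each primitive idempotent maps to an idempotent of rank one in a single factor. So in the factor containing the image of $e$, the trace of $a$ is 1 or 2. As $p$ is odd, $a$ is not nilpotent.

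Some power $\varepsilon$ of $a$ is therefore a nonzero idempotent. Since $\varepsilon^\dagger=\varepsilon$, we have $P=\varepsilon P\perp(1-\varepsilon)P$, which forces $\varepsilon=1$. Thus $P=aP\subseteq eP+e^\dagger P$, and $|P|\le d^2$.

**Step 3: conclusion.** The space $G_i/G_i'$ is the orthogonal sum of a copy of $N_i$ and some one-dimensional spaces with zero form. So there is one finite list $B_1,\dots,B_t$ such that every $G_i$ has the form $G(\bar n^i)$.

By Lemma 6.1, $G\equiv G(\bar n)$ for some $\bar n$. By ω-categoricity, $G\cong G(\bar n)$. The derived subgroup of $G(\bar n)$ lies in $W$ and has order $|W|$, so it equals $W$. Thus $G$ is a central product over $G'$ of finite groups of bounded order. ∎

**The groups $D(n)$.** In $D(n)/Z(D(n))$, the axiom $\sigma_k$ shows that the orthogonal of any $k$-dimensional subspace has codimension $nk$. For an orthogonal summand this codimension is at most $k$. So for $n\ge2$ there is no nonzero finite orthogonal summand, and Theorem D recovers the non-pseudofiniteness of $D(n)$.

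**Central powers.** Let $E$ be a finite group of class 2, and let $E'\le K\le Z(E)$. Write $E(n;K)$ for the central product of $n$ copies of $E$ over $K$. Question 2.15 of [MT] asks whether $E(\omega;K)$ is pseudofinite and satisfies the limit theory of the groups $E(n;K)$. By Lemma 6.1, the answer is yes when $E$ has odd prime exponent.

In general the answer is no. Let $p$ be odd, let $E$ be extraspecial of order $p^3$ and exponent $p^2$, and let $K=Z(E)$. In a finite extraspecial $p$-group, the map $x\mapsto x^p$ induces a linear functional on the central quotient, and the commutator form is nondegenerate. So every finite extraspecial $p$-group satisfies
$$\exists g\,\forall x\ \ [g,x]=x^p .$$
This sentence fails in $E(\omega;K)$, because each element centralises all but finitely many of the factors. Being an extraspecial $p$-group is expressed by one sentence, so $E(\omega;K)$ is not pseudofinite. This also shows that the exponent hypothesis in Theorem D cannot be dropped.
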